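\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sn}{S^{n-1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\ee}{\varepsilon}
\newcommand{\pa}{\partial}

\begin{document}
\title[The cross covariogram in every dimension]{In every dimension, the cross covariogram determines both bodies when one of them is smooth and symmetric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cross covariogram $g_{K,L}(x)$ of two convex bodies in $\R^n$ is the volume of $K\cap(L+x)$. Bianchi asked whether this function determines both bodies, and answered the question in the plane for polygons and for $C^8_+$ bodies. We prove two uniqueness theorems valid in every dimension. If one of the bodies is centrally symmetric and has a $C^1$ boundary, then $g_{K,L}$ determines the pair, whatever the other body is. If both bodies are of class $C^2$ (much less suffices), then $g_{K,L}$ determines the pair unless their difference bodies are homothetic. In both theorems the competing pair consists of arbitrary convex bodies. The proofs attach a Minkowski summand to each entire factor of the Laplace transform of a convex body, and show that this summand is rigid.
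\end{abstract}
\maketitle

\section{Introduction}
Let $K$ and $L$ be convex bodies in $\R^n$, $n\geq2$, and write $\lambda_n$ for volume. Their \emph{cross covariogram} is
\begin{equation}\label{conv}
g_{K,L}(x)=\lambda_n(K\cap(L+x))=(\mathbf 1_K*\mathbf 1_{-L})(x).
\end{equation}
Matheron~\cite{M} asked whether the \emph{covariogram} $g_{K,K}$ determines $K$ up to translation and reflection in a point. This is the phase retrieval problem for $\mathbf 1_K$. The answer is positive for $n=2$ (Averkov and Bianchi~\cite{AB}) and negative for $n\geq4$ (Bianchi~\cite{B05}). For $n=3$ it is positive, as shown by Bianchi~\cite{B3d} for polytopes and very recently by Liu, Lu, Sun and Yang~\cite{LLSY} in general.

When the two bodies are unrelated, one has to recover both factors of the convolution~\eqref{conv} from their product. As in~\cite{B09}, the pairs $(K,L)$ and $(K',L')$ are called \emph{trivial associates} if $(K,L)$ equals $(K'+x,L'+x)$ or $(-L'+x,-K'+x)$ for some $x\in\R^n$. Such pairs have the same cross covariogram.
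\smallskip

\textbf{Cross covariogram problem} (Bianchi~\cite{B09}). \emph{Must two pairs of convex bodies with the same cross covariogram be trivial associates?}
\smallskip

Bianchi~\cite{B09} settled the case of convex polygons, where the only exceptions are two families of parallelograms, and asked what happens for bodies with $C^2$ boundary. He later obtained a positive answer within the class of planar $C^8_+$ bodies~\cite{B16}. We know of no uniqueness theorem in the literature for pairs of unrelated bodies when $n\geq3$.

We prove two such theorems. A convex body is \emph{smooth} if it has only one supporting hyperplane at each boundary point, that is, if its boundary is $C^1$.

\begin{theorem}\label{T1}
Let $K$, $L$, $K'$ and $L'$ be convex bodies in $\R^n$, $n\geq2$, with $g_{K,L}=g_{K',L'}$. If one of $K$ and $L$ is smooth and centrally symmetric, then $(K,L)$ and $(K',L')$ are trivial associates.
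\end{theorem}

Nothing is assumed about the other three bodies. The smooth body may have flat faces, and its curvature may vanish almost everywhere. Smoothness cannot be omitted in any dimension: two boxes with parallel edges can exchange their edge lengths in one direction without changing their cross covariogram.

The second theorem needs no symmetry. Call $K$ \emph{curved} if, for almost every $u\in\Sn$, some ball contained in $K$ touches the supporting hyperplane of $K$ with outer normal $u$. All bodies of class $C^{1,1}$ are curved, and in particular all those of class $C^2$.

\begin{theorem}\label{T2}
Let $K$, $L$, $K'$ and $L'$ be convex bodies in $\R^n$, $n\geq2$, with $g_{K,L}=g_{K',L'}$. If $K$ and $L$ are curved and their difference bodies $K-K$ and $L-L$ are not homothetic, then $(K,L)$ and $(K',L')$ are trivial associates.
\end{theorem}

Both theorems have a probabilistic form. Unlike its counterpart for polygons in~\cite{B09}, it does not require the product of the volumes to be known.

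\begin{corollary}\label{cor}
Let $(K,L)$ be as in Theorem~\ref{T1} or Theorem~\ref{T2}, and let $X$ and $Y$ be independent and uniformly distributed in $K$ and $L$. The law of $X-Y$ determines $(K,L)$ among all pairs of convex bodies, up to trivial associates.
\end{corollary}

These results do not solve the problem completely. We do not treat pairs of general nonsmooth bodies, and we do not know whether the hypothesis on the difference bodies can be removed from Theorem~\ref{T2}.

The proofs use the zeros of the Laplace transform in $\C^n$, an approach that goes back to Kobayashi~\cite{Ko} and was brought to covariograms in~\cite{B16}. Those papers rely on asymptotic expansions, which are not available under our hypotheses. From~\cite{LLSY} we take a factorization lemma and two ideas: multiplying shifted factors, and taking weak limits in boundary layers. Lemmas~\ref{shift} and~\ref{crucial} develop these ideas and are proved in full.

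In Section~\ref{sfactors} we attach to each entire factor $A$ of the Laplace transform of a body $N$ a Minkowski summand $P_A$ of $N$. Section~\ref{swidth} shows that, under a mild condition, the widths of $P_A$ and $N$ are proportional. This gives Theorem~\ref{T2}. In Section~\ref{scrucial} we prove that a smooth body with a sufficiently large even factor is centrally symmetric. Theorem~\ref{T1} and Corollary~\ref{cor} follow in Section~\ref{sproof}.

\section{Definitions, notations and preliminaries}
Let $N$ be a convex body. We write $h_N$ for its support function, $w_N(\eta)=h_N(\eta)+h_N(-\eta)$ for its width function, $N_u$ for its face with outer normal $u$, and $S_N$ for its surface area measure. Our reference for convexity is~\cite{Sc}. The letters $c$ and $C$ denote positive constants which may change from line to line.

For a compactly supported function $f$ and $z\in\C^n$, put $\widehat f(z)=\int f(x)e^{z\cdot x}dx$. We set
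\[
F_N=\widehat{\mathbf 1_N},\qquad c_N(\eta)=F_N(\eta)e^{-h_N(\eta)}\quad(\eta\in\R^n).
\]
On $\R^n$ the function $\log F_N$ is convex and its gradient lies in $N$. Also $|F_N(\eta+i\xi)|\leq F_N(\eta)$. The function $c_N$ decreases along rays, and
\begin{equation}\label{basic}
c_N(\eta)\geq c(1+|\eta|)^{-n},\qquad h_N(\eta)-\eta\cdot\nabla\log F_N(\eta)\leq n.
\end{equation}
To see this, take $x_0\in N_\eta$. The first inequality follows by shrinking $N$ towards $x_0$, and the second from $\int_N\operatorname{div}((x-x_0)e^{\eta\cdot x})dx\geq0$. In particular,
\begin{equation}\label{face}
\operatorname{dist}(\nabla\log F_N(\eta),N_u)\to0\quad\text{as }|\eta|\to\infty\text{ and }\eta/|\eta|\to u.
\end{equation}

The next lemma is a form of Porod's law; compare~\cite{BG}. In it, $\nu$ is the outer unit normal and $\sigma$ is the area measure on $\pa N$.

\begin{lemma}\label{porod}
Let $\theta\in\R^n$ and let $\phi$ be bounded and continuous on $\R^n$, with $\phi(\xi)=O(|\xi|^3)$ at $0$. As $R\to\infty$,
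\[
R\int\phi(\xi/R)|F_N(\theta+i\xi)|^2d\xi\to(2\pi)^{n-1}\int_{\pa N}e^{2\theta\cdot x}\int_\R\phi(t\nu(x))\frac{dt}{t^2}\,d\sigma(x).
\]
\end{lemma}
\begin{proof}
Write the two sides as $\int\phi\,dm_R$ and $\int\phi\,dm$, and let $f=e^{\theta\cdot x}\mathbf 1_N$. By Plancherel's theorem, for each $y\in\R^n$,
\[
\int(1-\cos y\cdot\xi)\,dm_R=\frac{(2\pi)^n}2R\,\|f(\cdot+y/R)-f\|_2^2\to\frac{(2\pi)^n}2\int_{\pa N}e^{2\theta\cdot x}|\nu\cdot y|\,d\sigma.
\]
The limit equals $\int(1-\cos y\cdot\xi)\,dm$. The continuity theorem for L\'evy measures~\cite[Th.~8.7]{Sa} now gives the assertion when $\phi$ vanishes near $0$. The general case follows because the same formula bounds $\int_{|\xi|\leq1}|\xi|^2dm_R$ uniformly in $R$.
\end{proof}

The classical facts on entire functions used below can be found in~\cite{Le}. Zeros are always counted with multiplicity.

\begin{lemma}\label{hadamard}
Let $f\not\equiv0$ be entire on $\C$, with $|f(t)|\leq Me^{\beta|t|}$, and suppose that its zeros $t_m$ satisfy $\sum_{t_m\neq0}|\re(1/t_m)|<\infty$. There is a real number $\ell(f)$, with $|\ell(f)|\leq4\beta$, such that
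\begin{equation}\label{logder}
\re\frac{f'(t)}{f(t)}=\ell(f)+\sum_m\re\frac1{t-t_m}.
\end{equation}
\end{lemma}
\begin{proof}
After a translation along $i\R$ we may assume $f(0)\neq0$. Hadamard's theorem gives~\eqref{logder} with $\ell(f)=\re(f'(0)/f(0))+\sum\re(1/t_m)$. By the Poisson--Jensen formula,
\[
\frac1{\pi r}\int_0^{2\pi}\log|f(re^{i\vartheta})|\cos\vartheta\,d\vartheta
=\re\frac{f'(0)}{f(0)}+\sum_{|t_m|<r}\Big(1-\frac{|t_m|^2}{r^2}\Big)\re\frac1{t_m}.
\]
The right side tends to $\ell(f)$. Jensen's formula gives $\int_0^{2\pi}\big|\log|f(re^{i\vartheta})|\big|d\vartheta\leq4\pi\beta r+O(1)$, and the bound follows.
\end{proof}

The hypothesis on the zeros holds whenever $f$ is bounded on $i\R$.

\section{Factors of the Laplace transform}\label{sfactors}
A \emph{factor of $N$} is an entire function $A$ on $\C^n$ of exponential type such that $A(\bar z)=\overline{A(z)}$, $A(0)>0$ and $F_N/A$ is entire. We use the following result, which is~\cite[Lemma~2.2]{LLSY} in our notation.
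\begin{quote}
Every divisor $Z$ with $0\leq Z\leq\operatorname{div}F_N$ that is invariant under complex conjugation is the divisor of exactly one factor $A$ with $A(0)=1$ and $\nabla A(0)=0$.
\end{quote}
By Hadamard's theorem, two factors with the same divisor differ by a multiplier $ce^{x\cdot z}$, $x\in\R^n$. Hence, if $A$ is a factor, so is $F_N/A$. Factors are positive on $\R^n$, and we always write $a$ for the restriction of $\log A$ to $\R^n$. Lemma~\ref{hadamard} applies to the restriction of a factor to any line $\zeta+\C e$, $e\in\Sn$, on which $F_N\not\equiv0$, with $\beta$ independent of the line.

Put $\omega(\tau)=\min\{1,|\tau|^{n+2}\}$ and
\[
\mathcal E_N(\eta,u,R)=\int_\R\omega(\tau)|F_N(\eta+iR\tau u)|^2d\tau.
\]

\begin{lemma}\label{real}
Let $A$ be a factor of $N$ and let $F=F_N$.
\begin{enumerate}[\rm(i)]
\item The function $a$ is Lipschitz.
\item Let $e\in\Sn$ and $0<\delta\leq1/4$. If $\pa_e\log F$ has oscillation at most $\ee$ on the segment $\{\eta+te:|t|\leq2r\}$, then
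\[
|\pa_ea(\eta+te)-\pa_ea(\eta)|\leq C(\ee+\delta)\quad\text{for }|t|\leq\delta r,
\]
where $C$ depends only on $N$.
\item For each $u\in\Sn$ there is a number $\ell_A(u)$ such that, for all $\eta\in\R^n$ and $R>0$,
\[
|a(\eta+Ru)-a(\eta-Ru)-2R\ell_A(u)|\leq C+\log\frac{\mathcal E_N(\eta,u,R)\,e^{Rw_N(u)}}{F(\eta+Ru)F(\eta-Ru)},
\]
where $C$ depends only on $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $t_m$ be the zeros of
\[
g(t)=F(\eta+te)\exp(-t\,\pa_e\log F(\eta))/F(\eta).
\]
We have $g(0)=1$ and $g'(0)=0$. If $\pa_e\log F$ oscillates by at most $\ee$ on $\{\eta+te:|t|\leq r\}$, then $|g(t)|\leq g(\re t)\leq e^{\ee|\re t|}$ for $|t|\leq r$. Carleman's formula, applied in the right and left half-discs, yields
\begin{equation}\label{carleman}
\sum_{|t_m|<r}\Big(1-\frac{|t_m|^2}{r^2}\Big)\Big|\re\frac1{t_m}\Big|\leq\ee.
\end{equation}
We can always take $\ee=\operatorname{diam}N$ and let $r\to\infty$. The zeros of $A(\eta+te)$ are among the $t_m$, so~\eqref{logder} at $t=0$ proves~(i). Jensen's formula also shows that at most $Cs$ of the $t_m$ have modulus at most $s$.

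For~(ii), split the sum in~\eqref{logder}. Let $t$ be real with $|t|\leq\delta r$. By~\eqref{carleman}, centred at $t$, the zeros with $|t_m|\leq r/2$ contribute at most $3\ee$ in absolute value. The contribution of the remaining zeros changes between $0$ and $t$ by at most $2\delta r\sum_{|t_m|>r/2}|t_m|^{-2}\leq C\delta$.

For~(iii), take $e=u$ and let $\ell$ be the constant of Lemma~\ref{hadamard} for $A(\eta+tu)$. Integrating~\eqref{logder} over $[-R,R]$ gives
\[
|a(\eta+Ru)-a(\eta-Ru)-2R\ell|\leq\Delta:=\sum_m\Big|\log\Big|\frac{R-t_m}{R+t_m}\Big|\Big|.
\]
The functions $F(\eta\pm tu)e^{-th_N(\pm u)}$ are bounded for $\re t\geq0$. Apply the Poisson--Jensen inequality to them at $t=R$, and add. With $\Pi(\tau)=1/(\pi(1+\tau^2))$, we get
\[
\Delta\leq\int\Pi(\tau)\log|F(\eta+iR\tau u)|^2d\tau+Rw_N(u)-\log\big(F(\eta+Ru)F(\eta-Ru)\big).
\]
Since $\int\Pi\log(\Pi/\omega)$ is finite, concavity of the logarithm bounds the integral by $C+\log\mathcal E_N(\eta,u,R)$.

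The last display and~\eqref{basic} also give $\Delta=O(\log R)$ for fixed $\eta$. So $\ell$ is the limit of $(a(\eta+Ru)-a(\eta-Ru))/2R$. By~(i), this limit does not depend on $\eta$.
\end{proof}

\begin{lemma}\label{shift}
Let $F_N=A_1\cdots A_k$, where the $A_j$ are factors. Let $e\in\Sn$ and $s_j\in[-1,1]$. Then
\[
G(z)=\prod_jA_j(z+s_je)
\]
equals $\widehat p(z)$ for a real function $p\in L^2(\R^n)$ supported in $N$, and
\begin{equation}\label{capbound}
\int e^{\eta\cdot x}p(x)^2dx\leq CF_N(\eta)\quad\text{for all }\eta\in\R^n.
\end{equation}
\end{lemma}
\begin{proof}
Let $\zeta=\eta+i\xi$ be such that $f(t)=F_N(\zeta+te)\not\equiv0$. Let $t_m$ be the zeros of $f$ and put $t_m^*=-|\re t_m|+i\im t_m$. For $t\in i\R$ and $|s|\leq1$ we have $|t+s-t_m|\leq|t+1-t_m^*|$. Integrate~\eqref{logder} along horizontal segments, for each $A_j$ and for $f$. For almost every $t\in i\R$ this gives
\[
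|G(\zeta+te)|\leq C|f(t)|\prod_m\frac{|t+1-t_m^*|}{|t-t_m|}=Ce^{-\ell(f)}|f^*(t+1)|.
\]
Here $f^*$ is $f$ divided by the Blaschke product of its zeros in the right half-plane. The constants are independent of $\zeta$, by the bound on $\ell$ in Lemma~\ref{hadamard}.

Let $\varrho=\max_N|x|$. The functions $e^{-\varrho t}f$ and $e^{-\varrho t}f^*$ lie in the Hardy space $H^2$ of the right half-plane and have the same norm. Hence
\[
\int|G(\zeta+i\tau e)|^2d\tau\leq C\int|f(i\tau)|^2d\tau.
\]
Integration over $\xi\in e^\perp$ gives $\int|G(\eta+i\xi)|^2d\xi\leq CF_N(2\eta)$. By the Paley--Wiener theorem, $G=\widehat p$ for a real, compactly supported $p\in L^2$, and Plancherel's theorem gives~\eqref{capbound}. Letting $\eta\to\infty$ along rays in~\eqref{capbound} shows that $p$ vanishes outside $N$.
\end{proof}

\begin{lemma}\label{even}
If $N=-N$, then every factor $A$ of $N$ with $\nabla A(0)=0$ is even.
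\end{lemma}
\begin{proof}
Suppose that $A$ is not even. Then its divisor is not invariant under $z\mapsto-z$. Let $Y\neq0$ be the sum of those irreducible hypersurfaces $H$ along which $A$ vanishes to a higher order than along $-H$. The divisor $Y$ is invariant under conjugation. It has no component in common with its reflection, and both are dominated by $\operatorname{div}F_N$. Therefore
\[
F_N(z)=B(z)B(-z)Q(z),
\]
where $B$ and $Q$ are factors, $\operatorname{div}B=Y$, $B(0)=1$ and $\nabla B(0)=0$.

Let $e\in\Sn$ and $s,s'\in[-1,1]$. By Lemma~\ref{shift}, $B(z+se)B(s'e-z)Q(z)=\widehat p(z)$ with $p$ supported in $N$. Thus $\int p\,\mathbf 1_N=\widehat p(0)$. By Plancherel's theorem this says
\[
(2\pi)^{-n}\int B(i\xi+se)\overline{B(i\xi+s'e)}\,|B(i\xi)Q(i\xi)|^2d\xi=B(se)B(s'e)Q(0).
\]
Use this for the four choices of parameters in $\{0,s\}^2$ to obtain
\[
\int|B(i\xi+se)-B(se)B(i\xi)|^2\,|B(i\xi)Q(i\xi)|^2d\xi=0.
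\]
So $B(z+se)=B(se)B(z)$. Differentiating at $s=0$ gives $\pa_eB=0$ for every $e$, which contradicts $Y\neq0$.
\end{proof}

The quotient $a(R\eta)/R$ need not converge as $R\to\infty$, so we average over scales. For a function $\Phi$ of $R$, put
\[
\langle\Phi\rangle_T=\frac1T\int_0^T\Phi(e^s)\,ds.
\]
Each argument below involves finitely many factors. By Lemma~\ref{real}(i), we can fix a sequence of values $T\to\infty$ along which $\langle a(R\eta)/R\rangle_T$ converges locally uniformly for all of them. Limits in $T$ are taken along this sequence or a subsequence. The proof of the next lemma uses standard scaling arguments for plurisubharmonic functions; compare~\cite[Ch.~16]{H}.

\begin{lemma}\label{summand}
The limit of $\langle a(R\eta)/R\rangle_T$ is the support function of a nonempty compact convex set $P_A$. If $F_N=AB$, then $N=P_A+P_B$.
\end{lemma}
\begin{proof}
Let $p_A$ and $p_B$ be the limits for $A$ and $B=F_N/A$. By~\eqref{basic}, $p_A+p_B=h_N$.

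The plurisubharmonic functions $R^{-1}\log|A(Rz)|$, $R\geq1$, are locally uniformly bounded above, and their values at $0$ are bounded. So they are bounded in $L^1_{\rm loc}(\C^n)$, and a subsequence of their averages converges in $L^1_{\rm loc}$ to a plurisubharmonic function $\psi_A$~\cite[Th.~4.1.9]{H}. This function is positively homogeneous of degree one and invariant under conjugation. By the same theorem, $\psi_A\geq p_A$ on $\R^n$. Define $\psi_B$ in the same way. Since
\[
\psi_A(z)+\psi_B(z)\leq h_N(\re z),
\]
we have $\psi_A=p_A$ on $\R^n$.

Let $\xi\in\R^n$. The function $t\mapsto\psi_B(t\xi)$ is subharmonic and homogeneous on $\C$, hence convex. Therefore $2\psi_B(i\xi)=\psi_B(i\xi)+\psi_B(-i\xi)\geq0$, and so $\psi_A(i\xi)\leq0$.

Now $t\mapsto\psi_A(i\xi+t\eta)$ is subharmonic, is bounded above by $C(1+|t|)$, and is nonpositive on $i\R$. By upper semicontinuity,
\[
\limsup_{t\to+\infty}\psi_A(i\xi+t\eta)/t\leq p_A(\eta).
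\]
The Phragm\'en--Lindel\"of theorem gives $\psi_A(\eta+i\xi)\leq p_A(\eta)$. Thus $p_A(\re z)=\sup_\xi\psi_A(z+i\xi)$ is plurisubharmonic, which means that $p_A$ is convex. It is also homogeneous, so it is a support function.
\end{proof}

Multiplying $A$ by $ce^{x\cdot z}$ translates $P_A$ by $x$. If $A$ is even, then $P_A=-P_A$.

We apply these results to the cross covariogram. Assume from now on that $g_{K,L}$ is a positive multiple of $g_{K',L'}$, and put
\[
K_1=K,\quad K_2=-L,\quad N_1=K',\quad N_2=-L'.
\]
Then $F_{K_1}F_{K_2}$ is a positive multiple of $F_{N_1}F_{N_2}$.

Let $A_{11}$ be a factor whose divisor is the minimum of $\operatorname{div}F_{K_1}$ and $\operatorname{div}F_{N_1}$. Put $A_{12}=F_{K_1}/A_{11}$ and $A_{21}=F_{N_1}/A_{11}$. Their divisors have no common component, so $A_{22}=F_{K_2}/A_{21}$ is entire, and it is a multiple of $F_{N_2}/A_{12}$. Thus $A_{ij}$ is a common factor of $K_i$ and $N_j$. Writing $P_{ij}=P_{A_{ij}}$, we have
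\begin{equation}\label{grid}
K_i=P_{i1}+P_{i2},\qquad N_j=P_{1j}+P_{2j}.
\end{equation}
Let $\Gamma$ be the graph with vertices $K_1,K_2,N_1,N_2$ in which $K_i$ and $N_j$ are joined when $P_{ij}$ is not a point.

\begin{lemma}\label{graph}
If some $K_i$ is a translate of some $N_j$, or if $\Gamma$ is disconnected, then $(K,L)$ and $(K',L')$ are trivial associates.
\end{lemma}
\begin{proof}
By~\eqref{grid}, $K_1+K_2=N_1+N_2$. So if $K_i=N_j+x$, cancellation gives $K_{3-i}=N_{3-j}-x$, and the pairs are trivial associates.

The graph $\Gamma$ has no isolated vertex, by~\eqref{grid}. If it is disconnected, it therefore consists of two disjoint edges. The ends of each edge are then translates of each other, again by~\eqref{grid}.
\end{proof}

\section{Factors and widths}\label{swidth}
Call $N$ \emph{balanced} if, for every nonempty open set $\Omega\subset\Sn$,
\begin{equation}\label{balanced}
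\liminf_{R\to\infty}R^{n+1}\int_\Omega c_N(Ru)c_N(-Ru)\,du>0.
\end{equation}

\begin{proposition}\label{width}
If $N$ is balanced and $A$ is a factor of $N$, then $w_{P_A}=\rho\,w_N$ for a constant $\rho\geq0$.
\end{proposition}
\begin{proof}
Write $F=F_N$ and $P=P_A$. For almost every $u_0\in\Sn$, the faces $N_{\pm u_0}$ are single points $x_\pm$. Fix such a $u_0$. Then $h_N$ is differentiable at $\pm u_0$, and so is $h_P$, because $P$ is a summand of $N$. Let $e$ be a unit vector orthogonal to $\nabla w_N(u_0)=x_+-x_-$. We shall prove
\begin{equation}\label{perp}
\pa_ew_P(u_0)=0.
\end{equation}
This shows that $\nabla w_P(u_0)$ is parallel to $\nabla w_N(u_0)$. By homogeneity, the gradient of $w_P/w_N$ then vanishes at $u_0$. As this quotient is locally Lipschitz on the connected set $\R^n\setminus\{0\}$, it is constant.

Put $k=e\cdot x_+=e\cdot x_-$ and fix $\ee\in(0,1/4)$. By~\eqref{face}, there is $r\in(0,1/4)$ such that, whenever $\eta$ is within distance $3r$ of $u_0$ or $-u_0$,
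\begin{equation}\label{near}
|e\cdot x-k|\leq\ee\ \text{ for }x\in N_\eta,\qquad|\pa_e\log F(R\eta)-k|\leq\ee\ \text{ for large }R.
\end{equation}
Let $\Omega=\{u\in\Sn:|u-u_0|<\ee^2r\}$. Choose a continuous $\chi:\Sn\to[0,1]$ which equals $1$ on $\pm\Omega$ and is supported within distance $r$ of $\pm u_0$. Apply Lemma~\ref{porod} with $\phi(\xi)=\chi(\xi/|\xi|)\omega(|\xi|)|\xi|^{1-n}$. For every $\lambda\geq0$ it gives
\[
\limsup_{R\to\infty}R^{n+1}\int_\Omega\mathcal E_N(\lambda e,u,R)\,du\leq Ce^{2\lambda(k+\ee)},
\]
with $C$ independent of $\lambda$. Compare this with~\eqref{balanced}. There is a constant $C_1$, independent of $\lambda$, such that for all large $R$ (depending on $\lambda$) some $u=u(R)\in\Omega$ satisfies
\[
\mathcal E_N(0,u,R)+e^{-2\lambda(k+\ee)}\mathcal E_N(\lambda e,u,R)\leq C_1c_N(Ru)c_N(-Ru).
\]
Convexity of $\log F$ and~\eqref{near} give $F(\lambda e\pm Ru)\geq F(\pm Ru)e^{\lambda(k-\ee)}$.

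Apply Lemma~\ref{real}(iii) with $\eta=\lambda e$ and with $\eta=0$, and subtract. The terms $2R\ell_A(u)$ cancel, and we obtain
\[
\big|[a(Ru+\lambda e)-a(Ru)]-[a(-Ru+\lambda e)-a(-Ru)]\big|\leq C_2+4\lambda\ee,
\]
where $C_2>0$ is independent of $\lambda$. Fix $\lambda=C_2/\ee$. The difference quotients of $a$ at $Ru$ and at $-Ru$, with step $\lambda e$, then differ by at most $5\ee$.

Let $s=\ee r$. By~\eqref{near} and Lemma~\ref{real}(ii), replacing the step $\lambda e$ by $sRe$ changes each quotient by at most $C\ee$ when $R$ is large. Since $a$ is Lipschitz and $|u-u_0|<\ee s$, replacing $u$ by $u_0$ changes it by at most another $C\ee$. These constants do not depend on $\ee$. Thus, for all large $R$,
\[
\big|a(R(u_0+se))-a(Ru_0)-a(R(-u_0+se))+a(-Ru_0)\big|\leq C\ee sR.
\]
Divide by $sR$ and average over scales. The difference quotients of $h_P$ at $u_0$ and $-u_0$, with step $se$, differ by at most $C\ee$. Letting $\ee\to0$ proves~\eqref{perp}.
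\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Comparison with an inscribed ball shows that, for $i=1,2$ and almost every $u$,
\begin{equation}\label{lower}
\liminf_{R\to\infty}R^{(n+1)/2}c_{K_i}(Ru)>0.
\end{equation}
On the other hand, every convex body $N$ satisfies $c_N(Ru)=O(R^{-(n+1)/2})$ for almost every $u$. Indeed, by Alexandrov's theorem, for almost every $u$ there are $x_0\in N_u$ and $C$ such that
\[
h_N(u+p)\leq h_N(u)+x_0\cdot p+C|p|^2\quad\text{for all }p\in u^\perp.
\]
The cap of $N$ of depth $\delta$ in direction $u$ then has diameter $O(\delta^{1/2})$ and volume $O(\delta^{(n+1)/2})$. Integration against $Re^{-R\delta}d\delta$ gives the bound.

Since $c_{N_1}c_{N_2}$ is a positive multiple of $c_{K_1}c_{K_2}$, it follows that $N_1$ and $N_2$ satisfy~\eqref{lower} too. By Fatou's lemma, all four bodies are balanced. Proposition~\ref{width} shows that adjacent vertices of $\Gamma$ have proportional width functions. By hypothesis $w_{K_1}$ and $w_{K_2}$ are not proportional, so $\Gamma$ is disconnected. Lemma~\ref{graph} completes the proof.
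\end{proof}

\section{A crucial lemma}\label{scrucial}
The goal of this section is the following result.

\begin{lemma}\label{crucial}
Let $N$ be a smooth convex body. If $N$ has an even factor $A$ such that $P_A$ has interior points, then $N$ is centrally symmetric.
\end{lemma}

We first need to pass from averages against exponential weights to ordinary integrals. For this we use the ellipsoids of the entropic barrier of Bubeck and Eldan~\cite{BE}.

Let $D\subset\R^m$ be a convex body and let $\psi$ be a bounded concave function on $D$. For $p\in\R^m$, let $\mu_p$ be the probability measure on $D$ with density proportional to $e^{p\cdot x+\psi(x)}$. The barycentre of $\mu_p$ defines a diffeomorphism from $\R^m$ onto $\inte D$, whose differential is the covariance matrix of $\mu_p$. For $y\in\inte D$, let $p(y)$ be the inverse map and let $\Sigma_y$ be the covariance matrix of $\mu_{p(y)}$. Put
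\[
E_y^\ee=\{x:|\Sigma_y^{-1/2}(x-y)|\leq\ee\},\qquad U_y^\ee=\{p:|\Sigma_y^{1/2}(p-p(y))|\leq\ee\},
\]
and write $M_y^\ee g$ for the Lebesgue mean of $g$ over $E_y^\ee$.

\begin{lemma}\label{average}
There are $\ee_0$ and $C_0$, depending only on $m$, with $C_0\ee_0\leq1/2$ and with the following properties for $0<\ee\leq\ee_0$.
\begin{enumerate}[\rm(i)]
\item $\big|\int_DM_y^\ee g\,dy-\int_Dg\big|\leq C_0\ee\int_D|g|$.
\item $M_y^\ee|g|\leq C(m,\ee)\|g\|_{L^2(\mu_{p(y)})}$.
\item For each $\kappa>0$ there is $\delta=\delta(m,\ee,\kappa)>0$ such that $|M_y^\ee g|\leq\kappa$ whenever $\|g\|_{L^2(\mu_{p(y)})}\leq1$ and $|\int g\,d\mu_p|\leq\delta$ for all $p\in U_y^{\ee_0}$.
\item If $p\in U_y^{\ee_0}$, the density of $\mu_p$ on $E_y^{\ee_0}$ is at least $c(m)$ times its supremum. The supremum of the density of $\mu_{p(y)}$ is at most $C(m)(\det\Sigma_y)^{-1/2}$.
\end{enumerate}
\end{lemma}
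\begin{proof}
In the coordinates $\Sigma_y^{-1/2}(x-y)$, the measure $\mu_{p(y)}$ has a log-concave density $f$ with mean $0$ and identity covariance. Every such density satisfies
\[
f(x)\leq Ce^{-c|x|}\ \text{ on }\R^m,\qquad f(x)\geq c\ \text{ for }|x|\leq1/9,
\]
with constants depending only on $m$; see~\cite[Section~5]{LV}. For small $\ee_0$ this gives~(ii) and~(iv).

In the same coordinates, the derivative of the covariance with respect to $y$ is the tensor of third moments of $f$, which is bounded. Hence $\Sigma_x$ lies between $(1-C\ee)\Sigma_y$ and $(1+C\ee)\Sigma_y$ for $x\in E_y^{2\ee}$. So the set $\{y:x\in E_y^\ee\}$ lies between $E_x^{\ee(1-C\ee)}$ and $E_x^{\ee(1+C\ee)}$, and on this set $\lambda_m(E_y^\ee)=(1+O(\ee))\lambda_m(E_x^\ee)$. Fubini's theorem gives~(i).

Suppose that~(iii) fails. In the normalized coordinates we then have densities $f_j$ and functions $g_j$ such that $\int g_j^2f_j\leq1$ and $\int e^{p\cdot x}g_jf_j\to0$ for $|p|\leq\ee_0$, while $\int_{|x|\leq\ee}g_j$ stays away from $0$. The products $g_jf_j$ are bounded in $L^2(e^{c|x|}dx)$. The Laplace transform of any weak limit vanishes near the origin, so $g_jf_j\to0$ weakly. The functions $\log f_j$ are concave and uniformly bounded for $|x|\leq1/9$. Hence a subsequence of $1/f_j$ converges uniformly for $|x|\leq\ee$, and along it $\int_{|x|\leq\ee}g_j\to0$. This is a contradiction.
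\end{proof}

Now let $N$ be smooth and let $v\in\Sn$. Let $D$ be the orthogonal projection of $N$ on $v^\perp$. For $y\in D$, put $\varphi(y)=\max\{t:y+tv\in N\}$, and let $\nu_v(y)$ be the outer unit normal at $y+\varphi(y)v$. We apply Lemma~\ref{average} with $\psi=R\varphi$, and write
\[
\eta=p+Rv,\qquad Z(p)=\int_De^{p\cdot y+R\varphi(y)}dy\qquad(p\in v^\perp).
\]
Integration along the chords parallel to $v$ gives
\begin{equation}\label{Z}
RF_N(\eta)\leq Z(p)\ \text{ for all }p,\qquad Z(p)=(1+o(1))RF_N(\eta)\ \text{ for }|p|\leq R,
\end{equation}
uniformly as $R\to\infty$. For the second formula, observe that smoothness gives $\eta\cdot x\leq h_N(\eta)-cR$ at the lower endpoints $x$ of the chords, and use~\eqref{basic}.

Let $x\in E_y^{\ee_0}$ and $p\in U_y^{\ee_0}$. By Lemma~\ref{average}(iv), $h_N(\eta)-\eta\cdot(x+\varphi(x)v)\leq C$. Since $|\eta|\geq R$ and $N$ is smooth, compactness gives
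\begin{equation}\label{normals}
\sup\Big\{\Big|\nu_v(x)-\frac\eta{|\eta|}\Big|:y\in\inte D,\ x\in E_y^{\ee_0},\ p\in U_y^{\ee_0}\Big\}\to0\quad\text{as }R\to\infty.
\end{equation}

\begin{lemma}\label{symbal}
Every smooth centrally symmetric convex body $N$ is balanced.
\end{lemma}
\begin{proof}
Let $\Omega$ be open and $v\in\Omega$. Choose $\delta\in(0,1)$ so that $\eta/|\eta|\in\Omega$ for $|p|\leq\delta R$. The set
\[
Y=\{y\in\inte D:|\nu_v(y)-v|<\delta/4\}
\]
is open and nonempty. By~\eqref{normals}, $|p(y)|\leq\delta R$ on $Y$ for large $R$. The supremum of the density of $\mu_p$ is $e^{h_N(\eta)}/Z(p)$. Change variables from $y$ to $p$, and use Lemma~\ref{average}(iv), formula~\eqref{Z} and the monotonicity of $c_N$ along rays. This gives
\[
\lambda_{n-1}(Y)\leq CR^2\int_{|p|\leq\delta R}c_N(p+Rv)^2dp\leq CR^{n+1}\int_\Omega c_N(Ru)^2du.
\]
Since $c_N$ is even,~\eqref{balanced} follows.
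\end{proof}

\begin{proof}[Proof of Lemma~\ref{crucial}]
Write $F=F_N=AB$ and fix $u_0\in\Sn$. The function $\beta_R=\pa_{u_0}a(Ru_0)$ is bounded. It differs from $a(Ru_0)/R$ by the derivative, with respect to $\log R$, of this same bounded quotient. Hence
\[
\langle\beta_R\rangle_T\to h_{P_A}(u_0).
\]
The limit is positive, because $P_A=-P_A$ has interior points. Put $b_R=2\sinh(s\beta_R)$, with $s\in(0,1)$ so small that, along a subsequence,
\[
\langle b_R\rangle_T\to b>0.
\]
By Lemma~\ref{shift}, there is a real function $q\in L^2$, supported in $N$ and satisfying~\eqref{capbound}, such that
\[
\widehat q(z)=\big(A(z+su_0)-A(z-su_0)\big)B(z).
\]
For $x\in N$, let $d(x)$ be the distance from $x$ to $\pa N$, and let $\nu(x)$ be the outer normal at the nearest boundary point, which is unique for almost every $x$. For $v\in\Sn$, put $d_v(x)=\max\{t:x+tv\in N\}$.

The proof has three steps. We construct a boundary value $\Lambda$ of $q$, show that it is odd, and compare it with $S_N$ near $\pm u_0$.

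\begin{claim}\label{c1}
There is a signed measure $\Lambda$ on $\Sn$ such that, along a subsequence, for all $v\in\Sn$ and all continuous $\chi$,
\begin{equation}\label{Lambda}
\Big\langle R\int_N\chi(\nu(x))e^{-Rd_v(x)}q(x)\,dx\Big\rangle_T\to\int_{\Sn}\chi(u)(u\cdot v)_+\,d\Lambda(u).
\end{equation}
\end{claim}

Fix $v$. For $y\in D$, let $g_R(y)$ and $\tilde g_R(y)$ be the integrals of $Re^{-Rd_v}q$ and $Re^{-Rd_v}|q|$ over the chord of $N$ that projects to $y$. The Cauchy--Schwarz inequality,~\eqref{capbound} and~\eqref{Z} give
\begin{equation}\label{L2}
\int\tilde g_R^2\,d\mu_p\leq\frac R{Z(p)}\int e^{\eta\cdot x}q^2dx\leq C\quad\text{for all $p$ and $R$.}
\end{equation}
By Lemma~\ref{average}(i) and~(ii),
\begin{equation}\label{L1}
R\int_Ne^{-Rd_v}|q|=\int_D\tilde g_R\leq C.
\end{equation}
At each point, $d_v\leq\sqrt n\,d$ for at least one of the $2n$ signed coordinate vectors $v$. Therefore
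\begin{equation}\label{shell}
\int_{d\leq t}|q|\leq Ct\quad\text{for all }t>0.
\end{equation}
It follows that the measures $(Td)^{-1}q\,\mathbf 1_{\{d\geq e^{-T}\}}dx$ have bounded total variation, and that their variation on any set $\{d\geq t\}$, $t>0$, tends to $0$. Let $\Lambda$ be a weak limit of their images under $\nu$.

We have
\[
\langle Re^{-Rd_v}\rangle_T=\frac{\exp(-d_v)-\exp(-e^Td_v)}{Td_v}.
\]
This is at most $e^T/T$. Where $d\geq e^{-T}$, it differs from $1/(Td_v)$ by at most $(1+e^{-T}d^{-2})/T$, since $d_v\geq d$. By~\eqref{shell}, replacing it by $\mathbf 1_{\{d\geq e^{-T}\}}/(Td_v)$ changes the left side of~\eqref{Lambda} by $O(1/T)$.

Finally, $(\nu\cdot v)_+\leq d/d_v\leq\nu'\cdot v$, where $\nu'$ is the normal at $x+d_v(x)v$. If $d_v$ is small, then $\nu'$ is close to $\nu$. If $d$ is small and $d_v$ is not, then $d/d_v$ is small. Thus $d/d_v-(\nu\cdot v)_+\to0$ uniformly as $d\to0$. This proves~\eqref{Lambda}.

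\begin{claim}\label{c2}
$\Lambda(-E)=-\Lambda(E)$ for every Borel set $E\subset\Sn$.
\end{claim}

Because $A$ is even, $A(i\xi)$ is real and $A(i\xi-su_0)=\overline{A(i\xi+su_0)}$. Hence
\[
\widehat q(i\xi)\overline{F(i\xi)}=2i\,A(i\xi)\,|B(i\xi)|^2\im A(i\xi+su_0)
\]
is purely imaginary. The real function $y\mapsto\int q(x)\mathbf 1_N(x+y)dx$ is therefore odd. In particular $\int q=0$, and taking $y=\pm tv$ gives
\[
\int_{d_v<t}q+\int_{d_{-v}<t}q=0\quad\text{for all }t>0.
\]
Integrate against $R^2e^{-Rt}dt$ and apply~\eqref{Lambda} with $\chi=1$. We obtain
\[
\int|u\cdot v|\,d\Lambda(u)=0\quad\text{for all }v.
\]
The cosine transform is injective on even measures~\cite[Section~3.5]{Sc}, so the even part of $\Lambda$ vanishes.

\begin{claim}\label{c3}
For each $\kappa>0$ there is a neighbourhood $\Omega$ of $u_0$ such that, for every Borel set $E\subset\Omega$,
\[
|\Lambda(E)-bS_N(E)|\leq\kappa S_N(E),\qquad|\Lambda(-E)+bS_N(-E)|\leq\kappa S_N(-E).
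\]
\end{claim}

Take $v=u_0$ and put $G_R=g_R-b_R$. By~\eqref{L2}, the norms $\|G_R\|_{L^2(\mu_p)}$ are uniformly bounded. We first show that
\begin{equation}\label{small}
\lim_{\delta\to0}\ \limsup_{R\to\infty}\ \sup_{|p|\leq\delta R}\Big|\int G_R\,d\mu_p\Big|=0.
\end{equation}
For $|p|\leq\delta R$, formula~\eqref{Z} gives
\begin{equation}\label{mean}
\int g_R\,d\mu_p=\frac{R\,\widehat q(\eta)}{Z(p)}=e^{a(\eta+su_0)-a(\eta)}-e^{a(\eta-su_0)-a(\eta)}+o(1).
\end{equation}
By~\eqref{face}, if $\delta$ is small and $R$ is large, then $\pa_{u_0}\log F$ is as close as we wish to $h_N(u_0)$ on the segment $\{\eta+tu_0:|t|\leq R/2\}$. Lemma~\ref{real}(ii) then shows that $\pa_{u_0}a(\eta+tu_0)$, for $|t|\leq\sqrt\delta R$, is uniformly close to
\[
\frac{a(\eta+\sqrt\delta Ru_0)-a(\eta)}{\sqrt\delta R}.
\]
Since $a$ is Lipschitz, this quotient differs by $O(\sqrt\delta)$ from its value for $p=0$, which in turn is close to $\beta_R$. So the right side of~\eqref{mean} is close to $b_R$, and~\eqref{small} holds.

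Let $\chi\geq0$ be continuous on $\Sn$ and put $\tilde\chi=\chi\circ\nu_v$. By~\eqref{normals}, the oscillation of $\tilde\chi$ on $E_y^{\ee_0}$ tends to $0$ uniformly in $y$. Lemma~\ref{average}(i) and~(ii), with $\ee=\ee_0$, give
\[
\int_D\tilde\chi|G_R|\leq C_1\int_D\tilde\chi+o(1),
\]
where $C_1$ does not depend on $\chi$. Fix $\ee\leq\ee_0$ with $C_0C_1\ee\leq\kappa/2$.

By~\eqref{normals},~\eqref{small} and Lemma~\ref{average}(iii), there is an open neighbourhood $\Omega\subset\{u:u\cdot u_0>0\}$ of $u_0$ such that $|M_y^\ee G_R|\leq\kappa/2$ whenever $R$ is large and $\nu_v(y)\in\Omega$. If $\chi$ is supported in $\Omega$, Lemma~\ref{average}(i) and~(ii) now yield
\[
\Big|\int_D\tilde\chi G_R\Big|\leq\int_D\tilde\chi(y)|M_y^\ee G_R|\,dy+C_0\ee\int_D\tilde\chi|G_R|+o(1)\leq\kappa\int_D\tilde\chi+o(1).
\]
We have $\int_D\tilde\chi=\int\chi(u)\,u\cdot u_0\,dS_N(u)$. Moreover, by~\eqref{L1} and the uniform continuity of the normal,
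\[
\int_D\tilde\chi g_R=R\int_N\chi(\nu)e^{-Rd_v}q+o(1).
\]
Averaging over scales and using~\eqref{Lambda}, we get
\[
\Big|\int\chi(u)\,u\cdot u_0\,d(\Lambda-bS_N)(u)\Big|\leq\kappa\int\chi(u)\,u\cdot u_0\,dS_N(u).
\]
This proves the first inequality of the claim. For the second, take $v=-u_0$. Since $a$ is even, the difference of exponentials in~\eqref{mean} is an odd function of $\eta$. The same argument therefore applies with $-b_R$ in place of $b_R$.

We can now finish. Claims~\ref{c2} and~\ref{c3} give
\[
|S_N(E)-S_N(-E)|\leq\frac\kappa b\big(S_N(E)+S_N(-E)\big)\quad\text{for }E\subset\Omega.
\]
Thus, for any $\kappa'>0$, every point $u_0$ has a neighbourhood in which this holds with $\kappa'$ in place of $\kappa/b$. By a finite covering, it then holds for all Borel sets $E\subset\Sn$. Letting $\kappa'\to0$ gives $S_N=S_{-N}$. By Minkowski's uniqueness theorem, $N$ is a translate of $-N$.
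\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{sproof}
The previous sections combine into a rigidity statement for common factors.

\begin{proposition}\label{common}
Let $M$ be a smooth centrally symmetric convex body and let $N$ be any convex body. If $M$ and $N$ have a common factor $A$ such that $P_A$ is not a point, then $N$ is homothetic to $M$.
\end{proposition}
\begin{proof}
Translate $M$ so that $M=-M$, and multiply $A$ by an exponential so that $\nabla A(0)=0$. By Lemma~\ref{even}, $A$ is even, so $P_A=-P_A$. Lemma~\ref{symbal} and Proposition~\ref{width} then give $P_A=\rho M$, with $\rho>0$.

By Lemma~\ref{summand}, $\rho M$ is a summand of $N$. A convex body with a smooth summand is smooth, so Lemma~\ref{crucial} applies and $N$ is centrally symmetric. Lemma~\ref{symbal} and Proposition~\ref{width}, applied now to $N$, show that $w_N$ is proportional to $w_{P_A}=\rho w_M$. Two centrally symmetric bodies with proportional width functions are homothetic.
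\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
By Lemma~\ref{graph}, we may assume that $\Gamma$ is connected. One of its vertices is a smooth centrally symmetric body $M$. Applying Proposition~\ref{common} along the edges, we find that $K_i$ and $N_j$ are translates of $\alpha_iM$ and $\alpha'_jM$, for some positive numbers $\alpha_i$ and $\alpha_j'$. Consequently
\[
F_M(\alpha_1z)F_M(\alpha_2z)\quad\text{and}\quad F_M(\alpha'_1z)F_M(\alpha'_2z)
\]
have the same zeros.

The function $F_M$ does have zeros. Otherwise it would have the form $ce^{x\cdot z}$, which does not tend to $0$ at infinity in $i\R^n$. Also $F_M(0)\neq0$. Comparing the zeros nearest to the origin, we obtain
\[
\max\{\alpha_1,\alpha_2\}=\max\{\alpha'_1,\alpha'_2\}.
\]
Hence some $K_i$ is a translate of some $N_j$, and Lemma~\ref{graph} gives the conclusion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
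By~\eqref{conv}, the density of $X-Y$ is $g_{K,L}/(\lambda_n(K)\lambda_n(L))$. Two pairs that give the same law therefore have proportional cross covariograms. Only this proportionality was used in the proofs of Theorems~\ref{T1} and~\ref{T2}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} G.~Averkov and G.~Bianchi, \emph{Confirmation of Matheron's conjecture on the covariogram of a planar convex body}, J. Eur. Math. Soc. \textbf{11} (2009), 1187--1202.
\bibitem{BG} T.~Beretti and L.~Gennaioli, \emph{Fourier transform of BV functions and applications}, arXiv:2407.13347.
\bibitem{B05} G.~Bianchi, \emph{Matheron's conjecture for the covariogram problem}, J. London Math. Soc. \textbf{71} (2005), 203--220.
\bibitem{B09} G.~Bianchi, \emph{The cross covariogram of a pair of polygons determines both polygons, with a few exceptions}, Adv. in Appl. Math. \textbf{42} (2009), 519--544; arXiv:0805.1805.
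\bibitem{B3d} G.~Bianchi, \emph{The covariogram determines three-dimensional convex polytopes}, Adv. Math. \textbf{220} (2009), 1771--1808.
\bibitem{B16} G.~Bianchi, \emph{The covariogram and Fourier--Laplace transform in $\C^n$}, Proc. London Math. Soc. \textbf{113} (2016), 1--23.
\bibitem{BE} S.~Bubeck and R.~Eldan, \emph{The entropic barrier: a simple and optimal universal self-concordant barrier}, arXiv:1412.1587.
\bibitem{H} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators}, vols. I and II, Springer, 1983.
\bibitem{Ko} T.~Kobayashi, \emph{Asymptotic behaviour of the null variety for a convex domain in a non-positively curved space form}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{36} (1989), 389--478.
\bibitem{Le} B.~Ya.~Levin, \emph{Lectures on Entire Functions}, Amer. Math. Soc., 1996.
\bibitem{LLSY} Y.~Liu, X.~Lu, Q.~Sun and K.~Yang, \emph{A solution to the covariogram problem in $\R^3$}, arXiv:2612.06120.
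\bibitem{LV} L.~Lov\'asz and S.~Vempala, \emph{The geometry of logconcave functions and sampling algorithms}, Random Structures Algorithms \textbf{30} (2007), 307--358.
\bibitem{M} G.~Matheron, \emph{Le covariogramme g\'eom\'etrique des compacts convexes de $\R^2$}, Technical report N-2/86/G, \'Ecole des Mines de Paris, 1986.
\bibitem{Sa} K.~Sato, \emph{L\'evy Processes and Infinitely Divisible Distributions}, Cambridge Univ. Press, 1999.
\bibitem{Sc} R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, second edition, Cambridge Univ. Press, 2014.
\end{thebibliography}
\end{document}
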